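# The Levine–Weinberger inequality in hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levine and Weinberger proved that the Neumann and Dirichlet eigenvalues of a smooth bounded convex domain in $\mathbb R^n$ satisfy $\mu_{k+n}<\lambda_k$ for every $k\ge1$. We prove this inequality, with the full shift $n$, for every bounded horoconvex domain in hyperbolic space $\mathbb H^n$. No restriction on the size or regularity of the domain is needed. The proof rests on a boundary identity for the derivatives of a Dirichlet eigenfunction along Killing fields. Under explicit convexity assumptions, it also gives the inequality in symmetric spaces of nonpositive curvature and in Lie groups with a left-invariant metric. The case of general geodesically convex domains in $\mathbb H^n$ is not settled here.

## 1. Introduction

Let $\Omega$ be a bounded Lipschitz domain with nonempty boundary in a complete Riemannian manifold of dimension $n\ge2$. Denote the Dirichlet and Neumann eigenvalues of the Laplacian on $\Omega$, repeated according to multiplicity, by
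$$
0<\lambda_1(\Omega)<\lambda_2(\Omega)\le\cdots,\qquad 0=\mu_1(\Omega)<\mu_2(\Omega)\le\cdots .
$$
The min-max principle gives $\mu_k\le\lambda_k$. We ask how far the index on the left can be raised.

In Euclidean space the question goes back to Pólya [15], who proved $\mu_2<\lambda_1$ in the plane, and to Payne [14], who proved $\mu_{k+2}<\lambda_k$ for smooth convex planar domains. Aviles [3] obtained $\mu_{k+1}<\lambda_k$ for mean convex domains. In the same year, Levine and Weinberger [11] showed that
$$
\mu_{k+n}(\Omega)<\lambda_k(\Omega),\qquad k=1,2,3,\dots, \tag{1.1}
$$
for smooth bounded convex $\Omega\subset\mathbb R^n$. Without convexity, Friedlander [8] and Filonov [5] proved the inequality with shift one. The non-strict form of (1.1) is conjectured for all Euclidean domains [12, Conjecture 3.2.42]. For recent progress we refer to Rohleder [16], Tang and Zhang [17], and Filonov [6, 7].

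Much less is known in curved spaces. Mazzeo [13] extended Friedlander's inequality to hyperbolic space, and observed that it fails for spherical caps larger than a hemisphere. Ashbaugh and Levine [2] proved $\mu_{k+1}\le\lambda_k$ for mean convex domains in spheres. Hua, Münch and Zhang [10] studied the comparison on surfaces. To our knowledge, the literature contains no inequality with shift $n$ in $\mathbb H^n$ for $n\ge3$, which leaves the following problem.

**Problem 1.1.** Does the Levine–Weinberger inequality (1.1) hold for convex domains in $\mathbb H^n$?

Euclidean convex bodies are intersections of half-spaces, and half-spaces have two hyperbolic counterparts: regions bounded by totally geodesic hyperplanes, and horoballs. These give geodesic convexity and the stronger notion of horoconvexity. We call a nonempty open set *horoconvex* if it is the interior of an intersection of closed horoballs. For a smooth bounded domain, this means that all principal curvatures of the boundary are at least $1$. Our main result answers Problem 1.1 for this notion.

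**Theorem 1.2.** *Let $\Omega\subset\mathbb H^n$, $n\ge2$, be a bounded horoconvex domain. Then*
$$
\mu_{k+n}(\Omega)<\lambda_k(\Omega)\qquad\text{for every }k\ge1 .
$$

The shift is optimal for $n=2,3$. For the Euclidean unit ball, $\sqrt{\mu_{n+2}}$ equals $3.054\ldots$ and $3.342\ldots$, respectively, while $\sqrt{\lambda_1}$ equals $2.404\ldots$ and $\pi$. Hence $\mu_{n+2}>\lambda_1$ for small geodesic balls.

For smooth domains we prove more. Let $\nu$ be the outward unit normal, and let $\mathrm{II}(Y,Z)=\langle\nabla_Y\nu,Z\rangle$ be the second fundamental form of $\partial\Omega$. Write $\mu_j(\Omega,\alpha)$ for the eigenvalues with the Robin condition $\partial_\nu f+\alpha f=0$.

**Theorem 1.3.** *Let $M$ be a simply connected symmetric space of dimension $n\ge2$ with sectional curvature in $[-\kappa^2,0]$, where $\kappa>0$. Let $\Omega\subset M$ be a smooth bounded domain and $k\ge1$.*

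1. *If $\mathrm{II}\ge\kappa\tanh(\kappa r)$ on $\partial\Omega$, where $r$ is the distance to some fixed point, then $\mu_{k+n}(\Omega)<\lambda_k(\Omega)$.*
2. *If $\mathrm{II}\ge\kappa$ on $\partial\Omega$, then $\mu_{k+n}(\Omega,\alpha)<\lambda_k(\Omega)$ for all $\alpha\le(2n-3)\kappa/4$.*

The range of $\alpha$ in the second statement does not depend on $k$ or on the size of $\Omega$. This uniformity lets us keep the strict inequality for non-smooth domains in Theorem 1.2.

**Theorem 1.4.** *Let $G$ be a connected Lie group of dimension $n\ge2$ with a left-invariant metric, and put*
$$
c=\max\{|\langle[Y,Z],Z\rangle| : Y,Z\in\mathfrak g,\ |Y|=|Z|=1\}.
$$
*Let $\Omega\subset G$ be a smooth bounded domain with $\mathrm{II}\ge c$ on $\partial\Omega$ and $\mathrm{II}>c$ at one point. Then $\mu_{k+n}(\Omega)<\lambda_k(\Omega)$ for every $k\ge1$.*

For a bi-invariant metric one has $c=0$. Thus (1.1) holds in every compact Lie group with such a metric, for smooth domains whose boundary is convex everywhere and strictly convex somewhere.

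Payne, and later Levine and Weinberger, adjoin the partial derivatives of the $k$-th Dirichlet eigenfunction $u$ to the first $k$ eigenfunctions. We follow this scheme, but use the functions $Xu$ with $X$ a Killing field. As far as we know, this substitution first appeared on the sphere in [2].

The difficulty in negative curvature is that nonzero Killing fields have non-constant length. This produces a boundary term containing $\partial_\nu|X|^2$, whose sign is unfavorable. We show that for infinitesimal transvections this term is bounded by $\kappa\tanh(\kappa r)|X||X^\top|$, up to a factor two, where $X^\top$ is the tangential part of $X$. The second fundamental form can then absorb it. On a totally geodesic face nothing is available to absorb it, and so our argument does not reach all geodesically convex domains.

The paper is arranged as follows. Section 2 contains the variational lemma. In Section 3 we derive the quadratic-form identity, and in Section 4 we choose the Killing fields. Theorems 1.3 and 1.4 are proved in Section 5, and Theorem 1.2 in Section 6.

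## 2. Preliminaries

All functions are real-valued. In Sections 2–5 the domain $\Omega$ is smooth, so its Dirichlet eigenfunctions $u_1,u_2,\dots$ belong to $C^\infty(\overline\Omega)$. For $f,h\in H^1(\Omega)$ define
$$
q_{\lambda,\alpha}(f,h)=\int_\Omega\bigl(\langle\nabla f,\nabla h\rangle-\lambda fh\bigr)+\alpha\int_{\partial\Omega}fh,\qquad q_{\lambda,\alpha}(f)=q_{\lambda,\alpha}(f,f).
$$

**Lemma 2.1.** *If $u\not\equiv0$ is a Dirichlet eigenfunction, then $\partial_\nu u\neq0$ on a dense open subset of $\partial\Omega$.*

*Proof.* Suppose that $\partial_\nu u$ vanishes on a nonempty open piece of $\partial\Omega$. Extending $u$ by zero across that piece gives a weak solution of the eigenvalue equation on a larger connected set, and this solution vanishes on an open subset. Aronszajn's unique continuation theorem [1] then gives $u\equiv0$. ∎

The next lemma is the standard variational step behind inequalities of this type; compare [5, 11].

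**Lemma 2.2.** *Let $\lambda=\lambda_k(\Omega)$. Let $W\subset C^\infty(\overline\Omega)$ be an $m$-dimensional space of solutions of $\Delta w+\lambda w=0$ on which $q_{\lambda,\alpha}$ is negative definite. Then $\mu_{k+m}(\Omega,\alpha)<\lambda$.*

*Proof.* Write $q=q_{\lambda,\alpha}$ and $E=\operatorname{span}\{u_1,\dots,u_k\}$. Then $q\le0$ on $E$, and $q(v)=0$ with $v\in E$ forces $\Delta v+\lambda v=0$. Green's formula gives $q(v,w)=0$ for $v\in E$ and $w\in W$. In particular $E\cap W=\{0\}$, and
$$
q(v+w)=q(v)+q(w)\le0\qquad(v\in E,\ w\in W). \tag{2.1}
$$

Suppose that $\mu_{k+m}(\Omega,\alpha)\ge\lambda$. Choose $0\ne f=v+w\in E\oplus W$ orthogonal in $L^2$ to the first $k+m-1$ Robin eigenfunctions. The spectral expansion gives $q(f)\ge0$, with equality only if $f$ is a Robin eigenfunction. By (2.1), equality holds, $w=0$, and $f$ is also a Dirichlet eigenfunction. Hence $f=\partial_\nu f=0$ on $\partial\Omega$, contradicting Lemma 2.1. ∎

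## 3. Killing fields and a quadratic-form identity

A vector field $X$ is Killing if $\nabla X$ is skew-symmetric. Its flow consists of isometries, so $X$ commutes with $\Delta$. Along $\partial\Omega$ we write
$$
X=X^\top+X_\nu\,\nu,\qquad H=\operatorname{tr}\mathrm{II},\qquad u_\nu=\partial_\nu u .
$$

**Proposition 3.1.** *Let $u$ be a Dirichlet eigenfunction with eigenvalue $\lambda$, and let $X$ be a Killing field. Then $w=Xu$ solves $\Delta w+\lambda w=0$, and*
$$
q_{\lambda,\alpha}(w)=-\frac12\int_{\partial\Omega}\bigl(\mathcal B(X)-2\alpha X_\nu^2\bigr)\,u_\nu^2, \tag{3.1}
$$
*where*
$$
\mathcal B(X)=H X_\nu^2+\mathrm{II}(X^\top,X^\top)-\langle\nabla_\nu X,X\rangle . \tag{3.2}
$$

*Proof.* The equation for $w$ follows from $[X,\Delta]=0$. Therefore
$$
q_{\lambda,\alpha}(w)=\int_{\partial\Omega}\bigl(w\,\partial_\nu w+\alpha w^2\bigr). \tag{3.3}
$$

**Step 1: The boundary values of $w$.** On $\partial\Omega$ we have $\nabla u=u_\nu\nu$, so $w=X_\nu u_\nu$. Both $u$ and $\Delta u$ vanish there, which gives $\nabla^2u(\nu,\nu)=-Hu_\nu$. For a tangent vector $Y$,
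$$
\nabla^2u(Y,\nu)=Y(u_\nu)-\langle\nabla u,\nabla_Y\nu\rangle=Y(u_\nu).
$$
Skew-symmetry gives $\langle\nabla_\nu X,\nabla u\rangle=u_\nu\langle\nabla_\nu X,\nu\rangle=0$. Hence
$$
\partial_\nu w=\nabla^2u(X,\nu)=-HX_\nu u_\nu+X^\top(u_\nu).
$$

**Step 2: Integration by parts on the boundary.** Since $\partial\Omega$ is a closed manifold,
$$
\int_{\partial\Omega}w\,\partial_\nu w=-\int_{\partial\Omega}\Bigl(HX_\nu^2+\tfrac12\operatorname{div}_{\partial\Omega}(X_\nu X^\top)\Bigr)u_\nu^2 . \tag{3.4}
$$
The trace of $\nabla X$ over $T\partial\Omega$ is zero, so $\operatorname{div}_{\partial\Omega}X^\top=-HX_\nu$. Using skew-symmetry once more,
$$
X^\top(X_\nu)=\langle\nabla_{X^\top}X,\nu\rangle+\mathrm{II}(X^\top,X^\top)=-\langle\nabla_\nu X,X\rangle+\mathrm{II}(X^\top,X^\top).
$$
Consequently,
$$
\operatorname{div}_{\partial\Omega}(X_\nu X^\top)=-HX_\nu^2+\mathrm{II}(X^\top,X^\top)-\langle\nabla_\nu X,X\rangle .
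$$
Substituting this into (3.4) and then into (3.3) proves (3.1). ∎

For a constant field in $\mathbb R^n$ the last term of (3.2) vanishes, and (3.1) reduces to the identity underlying [11].

**Proposition 3.2.** *Let $\mathcal K$ be an $m$-dimensional space of Killing fields. Suppose that for each nonzero $X\in\mathcal K$, the function $\mathcal B(X)-2\alpha X_\nu^2$ is nonnegative on $\partial\Omega$ and positive somewhere. Then $\mu_{k+m}(\Omega,\alpha)<\lambda_k(\Omega)$ for every $k\ge1$.*

*Proof.* By (3.1) and Lemma 2.1, $q_{\lambda_k,\alpha}(Xu_k)<0$ for every nonzero $X\in\mathcal K$. In particular, the map $X\mapsto Xu_k$ is injective on $\mathcal K$. Apply Lemma 2.2 to its image. ∎

## 4. The choice of Killing fields

Let $M$ be as in Theorem 1.3, fix $o\in M$, and put $r=\operatorname{dist}(o,\cdot)$. Our convention is that $\langle R(Y,Z)Z,Y\rangle$ is the sectional curvature of an orthonormal pair $Y,Z$. We use the following standard facts [9, Chapters IV and V].

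- The curvature tensor $R$ is parallel.
- The symmetric bilinear form $\mathcal R(Y\wedge Z,Y'\wedge Z')=\langle R(Y,Z)Y',Z'\rangle$ is positive semidefinite on two-vectors.
- The Killing fields with $\nabla X(o)=0$ form an $n$-dimensional space $\mathfrak p$, and evaluation at $o$ identifies $\mathfrak p$ with $T_oM$. The flow of a nonzero $X\in\mathfrak p$ moves $o$ along a geodesic with speed $|X(o)|$.

In $\mathbb H^n$, the space $\mathfrak p$ consists of the infinitesimal translations along the geodesics through $o$.

**Lemma 4.1.** *Let $X\in\mathfrak p$, let $\nu$ be a unit vector at a point $x\in M$, and let $X^\top$ be the component of $X(x)$ orthogonal to $\nu$. Then*
$$
|\langle\nabla_\nu X,X\rangle|\le\kappa\tanh(\kappa r)\,|X|\,|X^\top|\qquad\text{at }x. \tag{4.1}
$$
*Moreover, if $X\neq0$, then $X$ vanishes nowhere.*

*Proof.* At $x=o$ both sides of (4.1) vanish. Let $x\ne o$, and let $\gamma:[0,r]\to M$ be the unit-speed geodesic from $o$ to $x$, with tangent $T$. Since $R$ is parallel, there is a parallel orthonormal frame $e_1,\dots,e_n$ along $\gamma$ such that
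$$
R(e_i,T)T=-a_i^2e_i,\qquad 0\le a_i\le\kappa ,
$$
where the $a_i$ are constants.

**Step 1: Formulas for $X$ and $\nabla X$.** Every Killing field satisfies $\nabla^2_{Y,Z}X=R(Y,X)Z$. In particular, $X$ is a Jacobi field along $\gamma$. Its initial derivative is zero, so
$$
X(\gamma(t))=\sum_i c_i\cosh(a_it)\,e_i .
$$
This proves the last assertion of the lemma.

Extend $\nu$ to a parallel field along $\gamma$. Then $\nabla_T(\nabla_\nu X)=R(T,X)\nu$, and $\nabla_\nu X=0$ at $o$. The tensor $R$ has constant components in our frame, so integration gives
$$
\nabla_\nu X=R(T,V)\nu\quad\text{at }x,\qquad V=\sum_i c_i\,\frac{\sinh(a_ir)}{a_i}\,e_i .
$$
Here the quotient is understood as $r$ when $a_i=0$.

**Step 2: Proof of (4.1).** By Step 1, $\langle\nabla_\nu X,X\rangle=\mathcal R(T\wedge V,\nu\wedge X)$. The curvature bound gives
$$
\mathcal R(\nu\wedge X,\nu\wedge X)\le\kappa^2|X^\top|^2,
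$$
while
$$
\mathcal R(T\wedge V,T\wedge V)=\sum_i c_i^2\sinh^2(a_ir)\le\tanh^2(\kappa r)\,|X|^2 .
$$
The Cauchy–Schwarz inequality for $\mathcal R$ now yields (4.1). ∎

**Lemma 4.2.** *Let $\Omega\subset M$ be a smooth bounded domain and $0\ne X\in\mathfrak p$. Then $X_\nu\not\equiv0$ on $\partial\Omega$.*

*Proof.* Otherwise the flow $\Phi_t$ of $X$ preserves $\Omega$. For $x\in\Omega$ we would then have
$$
|t|\,|X(o)|=\operatorname{dist}(o,\Phi_t(o))\le2\operatorname{dist}(o,x)+\operatorname{diam}\Omega
$$
for all $t$, which is impossible. ∎

## 5. Proofs of Theorems 1.3 and 1.4

*Proof of Theorem 1.3.* We apply Proposition 3.2 with $\mathcal K=\mathfrak p$. Fix $0\ne X\in\mathfrak p$ and write $\theta=\kappa\tanh(\kappa r)$. By Lemma 4.1 and the arithmetic-geometric mean inequality,
$$
\langle\nabla_\nu X,X\rangle\le\frac\theta2\bigl(|X|^2+|X^\top|^2\bigr)=\theta\Bigl(|X^\top|^2+\frac12X_\nu^2\Bigr). \tag{5.1}
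$$

**Step 1: The first statement.** Take $o$ to be the point in the hypothesis. Then $\mathrm{II}\ge\theta$ and $H\ge(n-1)\theta$, so (3.2) and (5.1) give
$$
\mathcal B(X)\ge\Bigl(n-\frac32\Bigr)\theta\,X_\nu^2 .
$$
The function $\theta$ is positive away from $o$. By Lemma 4.2, the right-hand side is therefore positive somewhere on $\partial\Omega$. Proposition 3.2 with $\alpha=0$ proves the claim.

**Step 2: The second statement.** Take any point $o$. Since $\mathrm{II}\ge\kappa>\theta$ and $X$ vanishes nowhere,
$$
\mathcal B(X)\ge\kappa\bigl((n-1)X_\nu^2+|X^\top|^2\bigr)-\theta\Bigl(|X^\top|^2+\frac12X_\nu^2\Bigr)>\Bigl(n-\frac32\Bigr)\kappa X_\nu^2
$$
everywhere on $\partial\Omega$. Thus $\mathcal B(X)-2\alpha X_\nu^2>0$ whenever $\alpha\le(2n-3)\kappa/4$, and Proposition 3.2 applies again. ∎

*Proof of Theorem 1.4.* Let $\mathcal K$ be the $n$-dimensional space of right-invariant vector fields. Their flows are left translations, so they are Killing fields. Fix $0\ne X\in\mathcal K$, and note that $X$ vanishes nowhere.

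At $g\in\partial\Omega$, let $Y,Z\in\mathfrak g$ be the left translates of $\nu$ and $X(g)$ to the identity. Then
$$
|X(g\exp tY)|^2=|e^{-t\operatorname{ad}Y}Z|^2 .
$$
Differentiating at $t=0$ gives $\langle\nabla_\nu X,X\rangle=-\langle[Y,Z],Z\rangle\le c|X|^2$.

Let $\sigma\ge c\ge0$ be the least principal curvature at $g$. Since $H\ge(n-1)\sigma\ge\sigma$, we obtain
$$
\mathcal B(X)\ge(\sigma-c)|X|^2 .
$$
By hypothesis this is nonnegative on $\partial\Omega$ and positive at one point. Proposition 3.2 with $\alpha=0$ completes the proof. ∎

## 6. Proof of Theorem 1.2

We approximate $\Omega$ from outside and pass to the limit in Theorem 1.3(2).

**Lemma 6.1.** *Let $\Omega\subset\mathbb H^n$ be bounded and horoconvex, and let $U$ be a bounded open neighborhood of $\overline\Omega$. Then there is a smooth convex domain $\Omega'$ with $\Omega\subset\Omega'\subset U$ and $\mathrm{II}\ge1$ on $\partial\Omega'$.*

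*Proof.* Every closed horoball has the form $\{f\le1\}$, where $f=e^b$ and $b$ is a Busemann function. With $g$ denoting the metric, such a function satisfies
$$
\nabla^2f=f\,g,\qquad|\nabla f|=f .
$$
The convex set $\overline\Omega$ is an intersection of horoballs, and $\partial U$ is compact. Hence we can choose finitely many such functions $f_1,\dots,f_N$ with $f_j<1$ in $\Omega$ for each $j$ and $\max_jf_j>1$ on $\partial U$. Put
$$
F=\Theta(f_1,\dots,f_N),\qquad\Theta(s)=\Bigl(\frac1N\sum_js_j^p\Bigr)^{1/p}.
$$
Then $F<1$ in $\Omega$. For large $p$ we also have $F>1$ on $\partial U$.

On the positive orthant, $\Theta$ is smooth, convex, increasing and homogeneous of degree one. The chain rule and Euler's identity therefore give
$$
\nabla^2F\ge\sum_j(\partial_j\Theta)f_j\,g=F\,g,\qquad|\nabla F|\le\sum_j(\partial_j\Theta)f_j=F .
$$
Thus $\Omega'=\{F<1\}$ is convex and contains $\Omega$. Its closure does not meet $\partial U$, so $\Omega'\subset U$. Since $F$ is convex and $\inf F<1$, the value $1$ is regular. Finally, $\mathrm{II}=\nabla^2F/|\nabla F|\ge1$ on $T\partial\Omega'$. ∎

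*Proof of Theorem 1.2.* Put $\lambda=\lambda_k(\Omega)$ and $\alpha=(2n-3)/4>0$. By Lemma 6.1, there are smooth convex domains $\Omega_i\supset\Omega$ with $\mathrm{II}\ge1$ and $|\Omega_i\setminus\Omega|\to0$. We may assume that they all lie in one ball $B_D(o)$ with $o\in\Omega$.

Define the smooth vector field
$$
Y=\frac{\nabla\cosh r}{\sinh D},\qquad r=\operatorname{dist}(o,\cdot).
$$
Then $|Y|\le1$ on $\overline{B_D(o)}$. Since $\Omega$ is convex and $o$ is an interior point, $\langle Y,\nu\rangle>0$ almost everywhere on $\partial\Omega$.

**Step 1: A uniform estimate on $\Omega_i$.** Let $V_i$ be the span of the first $k+n$ Robin eigenfunctions of $\Omega_i$ with parameter $\alpha$. By Theorem 1.3(2) and domain monotonicity,
$$
\mu_{k+n}(\Omega_i,\alpha)<\lambda_k(\Omega_i)\le\lambda .
$$
Let $f\in V_i$ with $\|f\|_{L^2(\Omega_i)}=1$. Then $\int_{\Omega_i}|\nabla f|^2\le\lambda$. Since $|Y|\le1$, the divergence theorem also gives
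$$
\int_{\Omega_i}\bigl(|\nabla f|^2+\alpha\operatorname{div}(f^2Y)\bigr)\le\int_{\Omega_i}|\nabla f|^2+\alpha\int_{\partial\Omega_i}f^2\le\lambda . \tag{6.1}
$$

**Step 2: Passage to the limit.** In the Klein model the $\Omega_i$ are Euclidean convex sets. They contain a fixed ball and lie in a fixed compact subset of the model. They therefore satisfy a uniform cone condition, and have uniformly bounded $H^1$ extension operators [4].

By the Sobolev embedding, the functions $f$ of Step 1 are uniformly bounded in $L^s(\Omega_i)$ for some $s>2$. Hölder's inequality then gives
$$
\int_{\Omega_i\setminus\Omega}f^2\le\varepsilon_i,\qquad\int_{\Omega_i\setminus\Omega}|\operatorname{div}(f^2Y)|\le C(\varepsilon_i+\sqrt{\varepsilon_i}),
$$
where $\varepsilon_i\to0$ and $C$ do not depend on $f$. In particular, restriction to $\Omega$ is injective on $V_i$ for large $i$.

Define
$$
\mathcal E(f)=\int_\Omega|\nabla f|^2+\alpha\int_{\partial\Omega}\langle Y,\nu\rangle f^2 .
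$$
By (6.1) and the divergence theorem on $\Omega$, we have
$$
\mathcal E(f)\le(\lambda+o(1))\|f\|_{L^2(\Omega)}^2\qquad\text{uniformly for }f\in V_i .
$$
The min-max principle shows that the $(k+n)$-th eigenvalue of the form $\mathcal E$ is at most $\lambda$. Hence there is a space $V\subset H^1(\Omega)$ of dimension $k+n$ on which $\mathcal E(f)\le\lambda\|f\|^2_{L^2(\Omega)}$.

**Step 3: The strict inequality.** Suppose that $\mu_{k+n}(\Omega)\ge\lambda$. Choose $0\ne f\in V$ orthogonal to the first $k+n-1$ Neumann eigenfunctions. Then
$$
\lambda\|f\|_{L^2(\Omega)}^2\le\int_\Omega|\nabla f|^2\le\mathcal E(f)\le\lambda\|f\|_{L^2(\Omega)}^2 .
$$
Equality holds throughout. Thus $f$ is a Neumann eigenfunction with eigenvalue $\lambda$, and its trace on $\partial\Omega$ vanishes.

The extension of $f$ by zero is therefore a compactly supported weak solution of $\Delta f+\lambda f=0$ in $\mathbb H^n$. Unique continuation gives $f\equiv0$, a contradiction. We conclude that $\mu_{k+n}(\Omega)<\lambda_k(\Omega)$. ∎
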